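\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sh}[1]{\mathscr{#1}}
\newcommand{\OO}{\sh{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}

\title[Stable rank 2 bundles on abelian threefolds]
{Chern classes of stable rank 2 bundles on abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Chern classes of $\mu$-stable rank $2$ vector bundles on
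every principally polarized abelian threefold $(X,\Theta)$ of Picard number
$1$. Such a threefold is the Jacobian of a curve $C$. All classes permitted by
Riemann--Roch and the strict Bogomolov inequality occur, with one exception up
to twist: $(c_1,c_2)=(0,\Theta^2/2)$ occurs if and only if $C$ is not
hyperelliptic. Gulbrandsen had realized one half of these classes.

Most of the bundles correspond to partly doubled curves. In the hyperelliptic
case, two further classes are obtained by Fourier--Mukai transform, one from a
rank $3$ sheaf on $\Theta$ and one from a vanishing cycle on a surface of type
$(1,1,3)$.

We also describe the moduli space for the exceptional class. When it is
nonempty, it consists of two disjoint copies of $X\times X$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first question about a moduli space of stable vector bundles is whether it
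is empty. On a threefold with trivial canonical bundle, dimension counts give
little help, and in rank $2$ local freeness is a strong extra condition.
Gulbrandsen \cite{G} took up the question for principally polarized abelian
threefolds of Picard number $1$. From disjoint unions of complete intersection
curves he obtained stable rank $2$ bundles with every second value of $c_2$
allowed by Riemann--Roch and the strict Bogomolov inequality, and he left the
other values open.

Much has since been learned about stable sheaves and complexes on abelian
threefolds. Maciocia--Piyaratne \cite{MP} and Bayer--Macr\`i--Stellari
\cite{BMS} constructed Bridgeland stability conditions, and Donaldson--Thomas
invariants were studied in \cite{G2,OPT}. These invariants do not single out
the locally free sheaves. In another direction, B\u{a}nic\u{a}--Putinar
\cite{BP} put algebraic structures on topological bundles over projective
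threefolds, without regard to stability. To our knowledge, Gulbrandsen's
theorem has remained the best existence result for stable rank $2$ bundles
in his setting.

Here we give the complete list of Chern classes (Theorem \ref{thm:main}). All
the missing classes occur when the theta divisor is smooth. When it is
singular, they all occur except the one of smallest discriminant. The answer
therefore depends on the threefold, and not only on numerical data.

\subsection{Notation}

We work over $\CC$. By the Lefschetz principle, Theorem \ref{thm:main} then
holds over any algebraically closed field of characteristic zero.

Throughout, $(X,\Theta)$ is a principally polarized abelian threefold with
$\Theta$ symmetric, of Picard number $1$ unless we say otherwise.
\emph{Stable} means $\mu$-stable with respect to $\Theta$. Chern classes are
taken modulo numerical equivalence, written $\equiv$. We abbreviate
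$a+b\Theta+c\Theta^2/2+d\Theta^3/6$ to $(a,b,c,d)$. A curve has \emph{class
$k$} if its cycle is numerically $k\Theta^2/2$. In Picard number $1$, every
curve has class $k$ for some integer $k$ (see \cite[\S2.2]{G}).

We write $T_x$ for translation by $x$, $[N]$ for multiplication by $N$, and
$\Theta_x=\Theta+x$. The letter $\sh P$ denotes a member of $\Pic^0(X)$. We
identify $X$ with its dual and let $\Phi$ be the Fourier--Mukai functor
\cite{Mukai}, with cohomology sheaves $\Phi^i$. It exchanges translations with
twists by $\Pic^0(X)$, it acts on Chern characters by
$(a,b,c,d)\mapsto(d,-c,b,-a)$, and it satisfies
\[
\Phi\circ\Phi\cong[-1]^*[-3],\qquad
\Phi(\sh F)^\vee\cong[-1]^*\Phi(\sh F^\vee)[3].
\]
Here $\vee$ is the derived dual. The ordinary dual of a sheaf is $\sh F^*$.

\section{The list of Chern classes}

In this section we state the main theorem and divide its proof into cases. We
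then recall the facts about the theta divisor that the constructions use.

\subsection{The classification}

Since $(X,\Theta)$ is not a product, it is the Jacobian of a smooth curve $C$
of genus $3$. A rank $2$ bundle has \emph{type $(m,n)$} if $c_1=m\Theta$ and
$c_2=n\Theta^2/2$. Its discriminant $4c_2-c_1^2$ is $\delta\Theta^2$, where
\[
\delta=2n-m^2.
\]
The integer $\delta$ determines the type up to twist by line bundles.

\begin{theorem}\label{thm:main}
Let $(X,\Theta)$ be a principally polarized abelian threefold of Picard number
$1$, the Jacobian of $C$. A $\mu$-stable rank $2$ vector bundle with
$c_1=m\Theta$ and $c_2=n\Theta^2/2$ exists if and only if
\begin{enumerate}
\item $m^2<2n$,
\item $mn$ is even, and
\item $2n-m^2\ne2$ in case $C$ is hyperelliptic.
\end{enumerate}
For Jacobians of non-hyperelliptic curves, the same statement holds with no
assumption on the Picard number.
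\end{theorem}

\begin{remark}
Conditions (1) and (2) say that $\delta$ is positive and not congruent to $1$
modulo $4$. The classes realized in \cite[Thm.~2.3]{G} are those with $\delta$
congruent to $0$, $4$ or $7$ modulo $8$, so the residues $2$, $3$ and $6$ are
new. We do not give the list for products, or for hyperelliptic Jacobians of
higher Picard number.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}, given the later sections]
Riemann--Roch gives $\chi=m^3-\frac32mn$, whence (2). Bogomolov's inequality
is $\delta\ge0$. A stable bundle with $\delta=0$ would have a twist with
$c_1=c_2=0$. This twist would come from an irreducible unitary representation
of rank $2$ of the abelian group $\pi_1(X)$, which is absurd. So (1) is
necessary.

For existence we may twist so that $m$ is $1$ or $2$. The types in question
are $(1,n)$ with $n\ge2$ even, and $(2,n)$ with $n\ge3$. If $C$ is not
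hyperelliptic, Proposition \ref{prop:nonhyp} gives them all. If $C$ is
hyperelliptic, Proposition \ref{prop:hyp} gives all but $(2,5)$, $(1,2)$ and
$(2,3)$, which have $\delta=6$, $3$ and $2$. The first two exist by Theorems
\ref{thm:six} and \ref{thm:three}. The last does not, by Theorem
\ref{thm:two}.
\end{proof}

\subsection{The theta divisor}\label{sec:theta}

The following facts are classical; see \cite{ACGH,Macdonald}. Write
$X=\Pic^0(C)$ and fix a theta characteristic $\kappa$. If $C$ is
hyperelliptic, with involution $\iota$, we take for $\kappa$ the class $H$ of
the $g^1_2$. Let $S=C^{(2)}$. Then $\Theta$ is the image of
\[
\rho\colon S\to X,\qquad D\mapsto D-\kappa.
\]
For $e\in\Pic^1(C)$, the curve $C-e\subset X$ has class $1$, and
\begin{equation}\label{eq:riemann}
\OO_X(\Theta)|_{C-e}\cong\OO_C(\kappa+e).
\end{equation}

Let $\theta$ be the class of $\omega_S=\rho^*\OO_X(\Theta)$, and $\xi$ the
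ample class of the curves $C_c=c+C\subset S$. Then
\[
\xi^2=1,\qquad\xi\theta=3,\qquad\theta^2=6,\qquad\chi(\OO_S)=1.
\]
Every numerically trivial line bundle on $S$ is a $\rho^*\sh P$, and
$H^2(S,\QQ)=H^2(X,\QQ)\oplus\QQ\xi$. A line bundle of class $\xi$ is the
descent of $A\boxtimes A$ for some $A\in\Pic^1(C)$. By the K\"unneth formula,
all its cohomology vanishes unless it is one of the $\OO_S(C_c)$, in which
case $h^0=1$.

If $C$ is not hyperelliptic, then $\rho$ is an embedding, and $[-1]$ exchanges
$\xi$ and $\theta-\xi$. If $C$ is hyperelliptic, then $\Theta=C-C$, and $\rho$
contracts the curve $R=|H|$ to an ordinary double point. We have
\[
R\equiv\theta-2\xi,\qquad R^2=-2,\qquad R\xi=1,\qquad R\theta=0.
\]

\section{The Serre construction}

In this section $X$ is any Jacobian of dimension $3$, and the Picard number
plays no role. As in \cite{G}, we apply the Serre construction to disjoint
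unions of a few basic curves. The new basic curves are nonreduced.

\subsection{The bundles/curves correspondence}

In Picard number $1$, the following lemma is contained in
\cite[Thm.~2.1, Lemma 2.5]{G}.

\begin{lemma}\label{lem:serre}
Let $m\in\{1,2\}$, and let $Y\subset X$ be a locally complete intersection
curve of class $n>0$ with $\omega_Y\cong\OO_Y(m\Theta)$. If $m=2$, assume that
no translate of $\Theta$ contains $Y$. Then there is a stable bundle of type
$(m,n)$.
\end{lemma}

\begin{proof}
The Serre construction \cite[Thm.~1.1, Rem.~1.1.1]{H78} gives a bundle
\[
0\to\OO_X\to\sh E\to\sh I_Y(m\Theta)\to0.
\]
A destabilizing line bundle maps nontrivially to $\sh I_Y(m\Theta)$, and so
gives an effective divisor $D\supset Y$ with $D\Theta^2\le3m$. Let $\phi$ be
the symmetric endomorphism of $X$ defined by $D$. Its eigenvalues on $T_0X$
are the roots of the monic integral polynomial $\chi(t\Theta-D)$. They are
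nonnegative, with sum $D\Theta^2/2\le3$.

If all three are nonzero, their product is at least $1$, so they all equal
$1$. Then $D$ is a translate of $\Theta$ and $m=2$, which is excluded. If only
one is nonzero, then $D$ is a union of fibres of a map to an elliptic curve,
and cannot contain a curve of class $n$. If two are nonzero, their sum and
product are $(2,1)$, $(3,1)$ or $(3,2)$. Then $\phi$, $3\phi-\phi^2$ or
$(\phi-1)^2$, respectively, is a nontrivial symmetric idempotent. This is
impossible, since $(X,\Theta)$ is not a product.
\end{proof}

The curves $Y_a=\Theta_a\cap\Theta_{-a}$ used in \cite{G} have class $2$ and
canonical bundle $\OO(2\Theta)$, and $Y_a$ lies on no third translate of
$\Theta$. A general $Y_a$ misses any given curve. Indeed, the set of $a$ with
$w\in Y_a$ is $\Theta_w\cap\Theta_{-w}$, which is a curve if $2w\ne0$ and a
surface otherwise. This gives the types $(2,n)$ with $n\ge4$ even. It also
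shows that a curve as in the lemma, with $m=2$ and class $n$, yields such
curves of classes $n+2,n+4,\dots$.

\subsection{Doubling}

The next lemma is Ferrand's construction \cite{Ferrand},
\cite[Thm.~1.5]{H78} when $W$ is empty. The extra component $W$ allows us to
reach odd classes.

\begin{lemma}\label{lem:double}
Let $\sh L$ be a line bundle on $X$, and $Z\subset X$ a smooth connected curve
with normal bundle $N_Z$. Let $W$ be either empty, or a smooth connected curve
meeting $Z$ in a single point $o$, with distinct tangents. Put $D=0$ or $D=o$
accordingly, and $M=\omega_Z(D)\otimes\sh L^{-1}$. Assume that
\begin{enumerate}
\item $H^0(X,\sh L)\to H^0(Z,\sh L)$ is surjective,
\item $N_Z\otimes M$ has a nowhere vanishing section $s$, and
\item if $W\ne\emptyset$, then $\sh L|_W\cong\omega_W(2o)$, and $s(o)$ lies in
the normal direction defined by $T_oW$.
\end{enumerate}
Then there is a locally complete intersection curve $Y$ with cycle $2Z+W$ and
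$\omega_Y\cong\sh L|_Y$.
\end{lemma}

\begin{proof}
The section $s$ is a surjection $\sh I_Z\to M$, whose kernel defines a double
structure $Z_2$ on $Z$. Put $Y=Z_2\cup W$. By (3), there are analytic
coordinates at $o$ in which $Z$, $W$ and $Z_2$ have the ideals $(x,y)$,
$(y,z)$ and $(x^2,y)$. Then $Y$ has the ideal $(y,x^2z)$. So $Y$ is a locally
complete intersection at $o$, and clearly also elsewhere.

The annihilator of $\sh I_Z$ in $\OO_Y$ is
$\sh I_{Z\cup W}/\sh I_Y\cong M(-D)$, and that of $\sh I_W$ is $\OO_W(-2D)$.
From $\omega_Z=\sh Hom(\OO_Z,\omega_Y)$, and the same formula for $W$, we get
\[
\omega_Y|_Z\cong\omega_Z\otimes M^{-1}(D)\cong\sh L|_Z,\qquad
\omega_Y|_W\cong\omega_W(2D)\cong\sh L|_W.
\]
As $Z$ and $W$ meet in at most one node, $\omega_Y\otimes\sh L^{-1}$ is
trivial on $Z\cup W$. Thus there is an exact sequence
\[
0\to\omega_Z\otimes\sh L^{-1}\to\omega_Y\otimes\sh L^{-1}\to\OO_{Z\cup W}\to0.
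\]
The first map induces on $H^1$ the dual of the restriction
$H^0(Y,\sh L)\to H^0(Z,\sh L)$, which is surjective by (1). So the section $1$
lifts, and a lift trivializes $\omega_Y\otimes\sh L^{-1}$.
\end{proof}

\subsection{Construction of bundles: the non-hyperelliptic case}

\begin{proposition}\label{prop:nonhyp}
If $C$ is not hyperelliptic, there are stable bundles of type $(1,n)$ for all
even $n\ge2$, and of type $(2,n)$ for all $n\ge3$.
\end{proposition}

\begin{proof}
Let $N$ be the normal bundle of $C$ in $X$. For $q\in C$, let $v_q\in T_0X$
span the tangent direction at $q$. The map $q\mapsto[v_q]$ is the canonical
embedding. So the constant vector field $v_q$ gives a section of $N$ with a
single simple zero, and an exact sequence
\begin{equation}\label{eq:normal}
0\to\OO_C(q)\to N\to\omega_C(-q)\to0.
\end{equation}

First take $\sh L=\OO_X(\Theta)$, $W=\emptyset$ and $Z=C-e$ with $e$ general.
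Condition (1) of Lemma \ref{lem:double} holds, since $h^0(\kappa+e)=1$ and
$Z\not\subset\Theta$. The bundle $M$ is general of degree $1$. For general
$q$, the bundle $M(q)$ has no cohomology, and $\omega_C\otimes M(-q)$ is a
base point free pencil, because $M(-q)\notin C-C$. By \eqref{eq:normal}, the
sections of $N\otimes M$ form a $2$-dimensional space with no common zero.
They generate a subsheaf of rank $2$, since a subsheaf of rank $1$ would be
isomorphic to $\omega_C\otimes M(-q)$ for every general $q$. Hence a general
section vanishes nowhere. We obtain a curve of class $2$ with canonical bundle
$\OO(\Theta)$, supported on a general translate of $C$. Disjoint unions of
these give the types $(1,n)$.

Next take $\sh L=\OO_X(2\Theta)$. Choose $q\in C$ general, and $p\ne q$ on the
tangent line to the plane quartic $C$ at $q$. The curves $Z=C-q$ and $W=C-p$
meet only at $o=0$, with distinct tangents. By \eqref{eq:riemann} we have
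$\sh L|_W\cong\omega_W(2o)$ and $M\cong\OO_C(-q)$. The sequence
\eqref{eq:normal} gives a nowhere vanishing section of $N\otimes M$. Its
direction at $o$ is given by the osculating plane of $Z$, which contains $v_p$
by the choice of $p$. For condition (1), view $Z$ as a curve of class $\xi$ on
a translate $\Theta'$ of $\Theta$. We have $H^1(X,\sh L(-\Theta'))=0$. Also
$H^1(\Theta',\sh L(-Z))=0$ by Kodaira vanishing, as $\theta-\xi$ is ample.

We obtain a curve $Y$ of class $3$ with $\omega_Y\cong\OO_Y(2\Theta)$. The
theta translates containing $Z$ are the surfaces $C+C-q-c$ with $c\in C$. The
tangent plane of such a surface at a general point $r-q$ of $Z$ is
$\langle v_r,v_c\rangle$, whereas that of $Y$ is $\langle v_r,v_q\rangle$. So
only $C+C-2q$ could contain $Y$, and this surface does not contain $W$. Lemma
\ref{lem:serre} and the discussion following it finish the proof.
\end{proof}

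\subsection{A note on the curves of class $\xi+\theta$}\label{sec:pencils}

Now let $C$ be hyperelliptic. The line bundles of class $\xi+\theta$ on $S$
are the determinants of the tautological bundles with fibres $H^0(B|_D)$, for
$B\in\Pic^5(C)$. The space of sections is $\bigwedge^2H^0(B)$, and $h^0(B)=3$.
So each effective divisor of this class has the form $Z_V$ for a pencil
$V=\langle s,t\rangle\subset H^0(B)$. Away from the diagonal, $Z_V$ has the
equation $s(u)t(v)-t(u)s(v)=0$.

\begin{lemma}\label{lem:pencil}
\begin{enumerate}
\item Suppose that $Z_V$ is singular at $c+c'$, where $c\ne c'$, and that $c'$
is not a base point of $V$. Then a member of $V$ contains $2c+c'$. If $c$ is
not a base point either, this member contains $2c+2c'$.
\item A general line bundle of class $\xi+\theta$ has no base point on $R$,
and its general section defines a smooth connected curve of genus $12$.
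\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose the basis with $s(c')=0$, and restrict the equation first to
$v=c'$ and then to $u=c$.

For (2), write $B=H+b_1+b_2+b_3$ with the $b_i$ general. The base points are
the $D$ with $h^0(B-D)=2$. Every $g^1_3$ on $C$ is $|H|$ plus a base point, so
these are the three points $b_i+b_j$, which are not on $R$. A general $V$ is
base point free, and $B-2b_i-2b_j$ is not effective. By (1), $Z_V$ is smooth
at $b_i+b_j$. Now use Bertini's theorem, ampleness and adjunction.
\end{proof}

\subsection{Construction of bundles: the hyperelliptic case}

\begin{proposition}\label{prop:hyp}
If $C$ is hyperelliptic, there are stable bundles of type $(1,n)$ for all even
$n\ge4$, and of type $(2,n)$ for $n=4$ and for all $n\ge6$.
\end{proposition}

\begin{proof}
We construct curves of classes $4$ and $6$ with canonical bundle
$\OO(\Theta)$, supported on general translates of fixed curves, so that we may
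form disjoint unions. We then construct a curve of class $7$ with canonical
bundle $\OO(2\Theta)$ that lies on no theta translate. This suffices.

\emph{Class $4$.} Take $\sh L=\OO_X(\Theta)$, $W=\emptyset$ and
$Z=\Theta_a\cap\Theta_b$, with $a$ and $b$ general. The Koszul complex gives
$H^1(\sh I_Z\otimes\sh L)=0$. The bundle $N_Z\otimes M$ is the restriction of
a sum of two line bundles of class $2\Theta$, so it is globally generated.
Hence Lemma \ref{lem:double} applies.

For the other two curves, let $Z\subset S$ be smooth of class $\xi+\theta$.
Since $ZR=1$, any translate of $\rho$ embeds $Z$ as a curve of class $3$ on a
translate $\Theta'$ of $\Theta$, through the double point. Along $Z$, the
differential of the equation of $\Theta'$ has a simple zero there and no other
zero. So there is an exact sequence
\begin{equation}\label{eq:N12}
0\to N_1\to N_Z\to N_2\to0,\qquad
N_1=\OO_Z(Z+R),\quad N_2=\OO_Z(\Theta'-R).
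\end{equation}

\emph{Class $6$.} Take $\sh L=\OO_X(\Theta)$, $W=\emptyset$ and any
$\Theta'\ne\Theta$. We have $H^1(X,\sh L(-\Theta'))=0$. Also
$H^1(S,\sh L(-Z))=0$, since $\sh L(-Z)\equiv-\xi$. This gives condition (1).
The bundle $N_1\otimes M$ is the restriction of a line bundle of class
$3\Theta$. It is globally generated, and nonspecial since its degree is $27$.
The bundle $N_2\otimes M$ has degree $21$, so it has a nonzero section. A
general lift of this section to $N_Z\otimes M$ vanishes nowhere, and Lemma
\ref{lem:double} applies.

\emph{Class $7$.} Take $\sh L=\OO_X(2\Theta)$ and a general pair $(Z,o)$ with
$o\in Z$. These pairs form an irreducible family. As $\dim|Z|=2$, the pair
$(\OO_S(Z),o)$ is also general. Translate $\rho$ so that $o$ maps to $0$. Then
$\Theta'=\Theta_{-\rho(o)}$ and $\Theta''=\Theta_{\rho(o)}$ are distinct, both
contain $0$, and $\Theta'+\Theta''\in|\sh L|$.

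Let $W=C-p$ with $p$ general, so that $\sh L|_W\cong\omega_W(2o)$. This curve
is transversal to $\Theta'$ at $0$. The curve $Z$ lies on no theta translate
except $\Theta'$, since two of them meet in class $2$. In particular
$Z\cap\Theta$ is finite. Each nonzero point of $\Theta=C-C$ lies on at most
two of the curves $C-p$, so $Z\cap W=\{0\}$. It also follows that no theta
translate contains $Z\cup W$.

We have $H^1(X,\sh L(-\Theta'))=0$. The group $H^1(S,\sh L(-Z))$ is Serre dual
to $H^1$ of a general line bundle of class $\xi$, so it vanishes too. This
gives condition (1).

We claim that every section of $N_Z^*\otimes\sh L$ vanishes at $o$. The bundle
$N_1^{-1}\otimes\sh L$ is the restriction of a general line bundle $\sh A$ of
class $\xi$. We have $H^0(S,\sh A)=0$, and $H^1(S,\sh A(-Z))=0$ because
$\sh A(-Z)\equiv-\theta$ and $\theta$ is nef and big. So
$N_1^{-1}\otimes\sh L$ has no sections. Next,
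$N_2^{-1}\otimes\sh L=\OO_Z(\Theta''+R)$. The bundle $\omega_Z(-\Theta'')$ is
the restriction of a general line bundle of class $\xi+\theta$, so it is
generated at the point $Z\cap R$, by Lemma \ref{lem:pencil}. Riemann--Roch
then gives $H^0(\OO_Z(\Theta''+R))=H^0(\OO_Z(\Theta''))$. As in the case of
class $6$, this space is spanned by the equation of $\Theta''$, which vanishes
at $o$. The claim follows from \eqref{eq:N12}.

By Serre duality, the claim says that $N_Z\otimes M$ is generated by its
sections at $o$. Choose a section whose value at $o$ is nonzero and in the
direction of $W$. Its image in $N_2\otimes M$ is nonzero at $o$, and so has
finitely many zeros. The bundle $N_1\otimes M(-o)$ is the restriction of a
line bundle of class $2\Theta$, hence is globally generated. Adding a general
section of it, we obtain a nowhere vanishing section of $N_Z\otimes M$ with
the same value at $o$. Lemma \ref{lem:double} gives the required curve.
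\end{proof}

\section{A rank $3$ sheaf on the theta divisor}

From now on the Picard number is again $1$. In this section we treat
$\delta=6$, by transforming the symmetric square of a rank $2$ bundle on $S$.

\begin{theorem}\label{thm:six}
If $C$ is hyperelliptic, there is a stable bundle of type $(0,3)$.
\end{theorem}

Fix a general point $p=c_1+c_2$ of $S$, and let $p'=\iota c_1+\iota c_2$. Thus
$\rho(p')=-\rho(p)$, and no curve $C_c$ contains both points.

\begin{lemma}\label{lem:twonodes}
No effective divisor of class $\xi+\theta$ is singular at both $p$ and $p'$.
\end{lemma}

\begin{proof}
The stabilizer of $\Theta$ is trivial, so $[k]$ maps $\Theta$ birationally
onto a divisor of class $k^4\Theta$. We may therefore assume that $3\rho(p)$
and $4\rho(p)$ are not on $\Theta$.

Suppose $Z_V$ is singular at $p$ and $p'$. If each of the divisors $p$ and
$p'$ contains a base point of $V$, then $V$ is $|H|$ plus three base points
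$b_i$, and $Z_V=R+\sum C_{b_i}$. The multiplicities of this divisor at $p$ and
$p'$ add up to at most $3$, a contradiction.

By symmetry we may thus assume that $p'$ contains no base point. By Lemma
\ref{lem:pencil}, $V$ has a member $2p'+e$ with $e\in C$. If $p$ contains no
base point, $V$ also has a member $2p+e'$. Then $4\rho(p)=e-e'$ lies on
$\Theta$, which is excluded. If, say, $c_1$ is a base point, then $e=c_1$ and
$c_2$ is not a base point. So $V$ has a member $2c_1+c_2+D$ with $D\in S$.
Then $p+D\sim2p'$ and $-3\rho(p)=\rho(D)$, which is excluded too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
Every section of $\omega_S^2$ comes from $H^0(X,\OO_X(2\Theta))$, and all
divisors in $|2\Theta|$ are symmetric. So $\{p,p'\}$ has the Cayley--Bacharach
property for $\omega_S^2$. Let $\sh I$ be its ideal sheaf. By
\cite[Thm.~5.1.1]{HL} there is a locally free extension
\[
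0\to\OO_S\to\sh F\to\sh I\otimes\omega_S\to0.
\]
We claim that $H^0(\Sym^2\sh F\otimes\sh B)=0$ for every line bundle
$\sh B\equiv-\xi$. This bundle has a filtration with factors
\[
\sh B,\qquad\sh I\otimes\omega_S\otimes\sh B,\qquad
\sh I^2\otimes\omega_S^2\otimes\sh B.
\]
The first has no sections. The line bundles in the other two have degree $-1$
on $R$, so their sections vanish along $R$. The residual classes are $\xi$ and
$\xi+\theta$. No curve of class $\xi$ contains both $p$ and $p'$, and Lemma
\ref{lem:twonodes} deals with the last factor. This proves the claim.

Let $\sh G=\Sym^2\sh F\otimes\omega_S^{-1}(C_c)$ for some $c\in C$. Since
$\xi-\theta\equiv-\xi-R$, the claim gives $H^0(\sh G\otimes\sh P)=0$ for all
$\sh P$. Since $\sh G^*\otimes\omega_S\cong\Sym^2\sh F(-C_c)$, it also gives
$H^2(\sh G\otimes\sh P)=0$. We have $\sh G|_R\cong\OO_R(1)^{\oplus3}$, so
$R^1\rho_*\sh G=0$. The bundle $\Sym^2\sh F\otimes\omega_S^{-1}$ has $c_1=0$
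and $c_2=4\cdot2-\theta^2=2$, while $\ch(\rho_*\OO_S(C_c))=(0,1,0,0)$. Hence
\[
\ch(\rho_*\sh G)=(0,3,0,-2).
\]
It follows that $\sh E=\Phi^1(\rho_*\sh G)$ is a vector bundle with Chern
character $(2,0,-3,0)$.

By inversion, $\Phi^3(\sh E)=0$. Base change and Serre duality then give
$\Hom(\sh E,\sh P)=0$ for all $\sh P$. A destabilizing quotient of $\sh E$
would embed in a line bundle of class $k\Theta$ with $k\le0$, hence in some
$\sh P$. So $\sh E$ is stable.
\end{proof}

\section{Digression on points of order three}

The bundles with $\delta=3$ will be invariant under translation by a point of
order $3$. This point must avoid a certain degenerate position. We show here
that it can be so chosen on every hyperelliptic Jacobian of Picard number $1$.

\begin{proposition}\label{prop:torsion}
Let $C$ be hyperelliptic. There is a point $\epsilon\in X$ of order $3$ such
that $\Theta\cap\Theta_\epsilon\cap\Theta_{-\epsilon}$ contains no
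$2$-torsion point.
\end{proposition}

\begin{proof}
The $2$-torsion points on $\Theta$ are $0$ and the $28$ points
$\eta=w_1+w_2-H$, where $w_1\ne w_2$ are Weierstrass points. No point of order
$3$ lies on $\Theta=C-C$, as $C$ has no base point free $g^1_3$. There are
$364=28\cdot13$ pairs $\pm\epsilon$ of points of order $3$. So it suffices to
show, for a fixed $\eta$, that at most $12$ pairs satisfy
$\eta+\epsilon\in\Theta$.

Step 1: Write $C$ as $y^2=gh$, where $g$ and $h$ are binary forms of degrees
$2$ and $6$, and $g$ vanishes at the images of $w_1$ and $w_2$. Represent
these images by vectors $e_1,e_2\in\CC^2$. Suppose $w_1+w_2+\epsilon\sim D$
with $D$ effective. Then $3D+w_1+w_2\in|4H|$. This divisor is not a pullback
from the line, since that would force $D=w_1+w_2$. So it is the divisor of
$y-ga$ for a quadratic form $a$. Taking the norm, we find a quadratic form $u$
with
\begin{equation}\label{eq:cube}
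h=ga^2+u^3.
\end{equation}
The form $a$ determines $\epsilon$, and $-a$ corresponds to $-\epsilon$.

Step 2: The point $P=(-gu,g^2a)$ is a section of the elliptic K3 surface
\[
\mathsf y^2=\mathsf x^3+g^3h.
\]
The only reducible fibres are two of type $I_0^*$, over $e_1$ and $e_2$. By
the Shioda--Tate formula, the Mordell--Weil rank is at most $20-2-8=10$. We
use the height pairing \cite[Thm.~8.6]{Shioda}, which here reads
\[
\langle P,Q\rangle=2+(P\cdot O)+(Q\cdot O)-(P\cdot Q)-\gamma_1-\gamma_2.
\]
The term $\gamma_j$ is $0$ if $P$ or $Q$ meets the identity component over
$e_j$. Otherwise it is $1$ if they meet the same component, and $1/2$ if they
do not. In particular, nonzero sections have height at least $2$.

Our section $P$ is disjoint from $O$. Over $e_j$ it meets the nonidentity
component labelled by the cube root $u(e_j)$ of $h(e_j)\ne0$. So its height is
$2$. Let $\zeta$ be a primitive cube root of unity, acting on $\mathsf x$. The
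sections $\zeta^iP$ sum to zero and span a real plane $\Pi_P$. We call
$u(e_1)/u(e_2)$ the \emph{colour} of the pair $\pm\epsilon$. There are three
possible colours.

Let $Q=(-gv,g^2b)$ come from another pair, so that $b\ne\pm a$. Put
$r_i=\langle P,\zeta^iQ\rangle$. Then $r_0+r_1+r_2=0$. Also $|r_i|\le1$,
because $P\pm\zeta^iQ\ne0$.

Step 3: Suppose the colours agree. We show that $\Pi_P\perp\Pi_Q$. We may
assume $u(e_j)=v(e_j)$ for both $j$, so that $u-v$ is a nonzero multiple of
$g$. Then $r_0=-(P\cdot Q)\le0$. The same holds for $-Q$, so $r_0=0$. For
$i=1,2$ we have $r_i=1-(P\cdot\zeta^iQ)$. If these are not both zero, we may
choose $\zeta$ so that $(P\cdot\zeta Q)=2$. These two sections are disjoint
over $e_1$ and $e_2$, and over other points the Weierstrass model is smooth.
So the nonzero quadratic forms $a-b$ and $u-\zeta v$ are proportional. From
$g(a^2-b^2)=v^3-u^3$, we find that $a+b$ is proportional to $u-\zeta^2v$. Thus
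$a$ and $g$ are linear combinations of $u$ and $v$. By \eqref{eq:cube}, the
squarefree form $gh$ is then a quartic form in $u$ and $v$. So $C$ maps onto a
curve of genus $1$, which is impossible in Picard number $1$.

Step 4: Suppose the colours differ. Then two of the $r_i$ are $\pm1/2$, and
the third is an integer. The projection of $Q$ to $\Pi_P$ has squared length
$\frac13\sum r_i^2$, which is therefore $1/6$ or $3/6$.

By Step 3, at most five pairs share a colour. If five do, their planes span
the real Mordell--Weil space. A section of another colour would then have
height $k/6$, with $k$ a sum of five odd numbers, whereas its height is $2$.
So either there are only five pairs in all, or there are at most four of each
colour. In both cases there are at most $12$.
\end{proof}

\section{Deformations of invariant sheaves}

We now treat $\delta=3$. Given a point $\epsilon\in X$ of order $3$, an
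\emph{$\epsilon$-sheaf} is a stable torsion free sheaf $\sh E$ with
\[
\ch(\sh E)=(2,3,3,0),\qquad T_\epsilon^*\sh E\cong\sh E.
\]
A locally free $\epsilon$-sheaf has type $(3,6)$, so $\delta=3$.

\begin{theorem}\label{thm:three}
Suppose that $\Theta\cap\Theta_\epsilon\cap\Theta_{-\epsilon}$ contains no
$2$-torsion point. Then $X$ carries a locally free $\epsilon$-sheaf. In
particular, by Proposition \ref{prop:torsion}, there is a stable bundle of
type $(1,2)$ when $C$ is hyperelliptic.
\end{theorem}

We first describe the $\epsilon$-sheaves that are not locally free. We then
construct locally free ones on general threefolds, and specialize.

\subsection{The singular $\epsilon$-sheaves}

\begin{lemma}\label{lem:tilt}
Let $\sh F$ be a stable reflexive sheaf with $\ch(\sh F)=(2,1,-1,d)$ and
$d\ge1$. Then $d=1$, and $\Hom(\sh P,\sh F)\ne0$ for some $\sh P$.
\end{lemma}

\begin{proof}
We use tilt stability. For $\alpha>0$ and $\beta\in\RR$, this is defined on
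the tilt $\Coh^\beta(X)$ of $\Coh(X)$ at the slope $b/a=\beta$, by the
function
\[
\nu_{\alpha,\beta}(a,b,c,d)=
\frac{c-2\beta b+(\beta^2-\alpha^2)a}{2(b-\beta a)}.
\]
We need the following facts, in the region $\beta<1/2$.
\begin{itemize}
\item $\sh F$ is tilt stable for $\alpha\gg0$. Tilt stability is an open
condition, and semistability a closed one \cite[\S2, App.~B]{BMS}.
\item The numerical walls for $\sh F$ are nested semicircles with disjoint
closures. If $\sh F$ is strictly semistable at a point of one, there is a
sequence $0\to\sh F'\to\sh F\to\sh F''\to0$ which is exact in $\Coh^\beta(X)$,
with terms of equal slope, along the whole semicircle
\cite[Thm.~3.3]{Schmidt}.
\item Wherever $\sh F$ is semistable, it satisfies the inequality of
\cite[Thms.~1.1 and 4.2]{BMS}, which here reads
\begin{equation}\label{eq:bms}
3(\alpha^2+\beta^2)+(2d+1)\beta+1-d\ge0.
\end{equation}
\end{itemize}
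No such sequence exists at $\beta=0$, since $b'$ and $b''$ would be positive
integers with sum $1$. So $\sh F$ is stable along $\beta=0$, and
\eqref{eq:bms} with $\alpha\to0$ gives $d=1$.

The semicircle $\mathcal W\colon\alpha^2+\beta^2+\beta=0$ is the numerical
wall defined by $\OO_X$. Every larger wall crosses $\beta=0$, so $\sh F$ is
stable outside $\mathcal W$. By \eqref{eq:bms} it is unstable inside. Hence
there is a sequence as above along $\mathcal W$. Equality of slopes there
means $c'=-b'$ and $c''=-b''$. Letting $\beta\to0$, we find $b',b''\ge0$, so
one of them is zero. If $b''=0$, then $\sh F''$ has the same tilt slope as
$\OO_X$. Just outside $\mathcal W$ this is smaller than the slope of $\sh F$,
contradicting stability. Thus $b'=c'=0$.

The cohomology sequence shows that $\sh F'$ is a torsion free sheaf. It lies
in $\Coh^\beta(X)$ for $-1<\beta<0$, so it is $\mu$-semistable. By Bogomolov's
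inequality, $\sh F'^{**}$ also has $\ch_1=\ch_2=0$. By
\cite[Thm.~2]{Simpson92}, such a reflexive sheaf is an iterated extension of
stable bundles with vanishing Chern classes. On $X$ these are the line bundles
$\sh P$. The nonzero map $\sh F'\to\sh F$ extends to $\sh F'^{**}$, and the
lemma follows.
\end{proof}

\begin{lemma}\label{lem:singular}
Let $\sh E$ be an $\epsilon$-sheaf that is not locally free, and put
$\sh R=\sh E^{**}$. Then $\sh R/\sh E$ has length $3$, and there is an exact
sequence
\begin{equation}\label{eq:R}
0\to\sh P\to\bigoplus_{i=0}^2\OO_X(\Theta_{x+i\epsilon})\to\sh R\to0
\end{equation}
in which all three components of the first map are nonzero.
\end{lemma}

\begin{proof}
The $1$-cycle of $\sh R/\sh E$ is invariant under $T_\epsilon$. It has class
at most $1$, by Bogomolov's inequality for $\sh R$. A curve of class $1$ is
smooth of genus $3$ by Matsusaka's criterion \cite{Matsusaka}, and so admits
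no free action of $\ZZ/3$. Hence $\sh R/\sh E$ has finite length $\ell$, and
$3$ divides $\ell$. A rank $2$ reflexive sheaf with $c_3=0$ is locally free
\cite[Prop.~2.6]{H80}, so $\ell>0$. Now
$\ch(\sh R(-\Theta))=(2,1,-1,\ell-2)$. Lemma \ref{lem:tilt} gives $\ell=3$ and
a nonzero map $\OO_X(\Theta_x)\to\sh R$ for some $x$.

Translating, we get maps from the three nonisomorphic line bundles
$\OO_X(\Theta_{x+i\epsilon})$ to $\sh R$. Their images are saturated, by
stability, so any two are generically independent. The kernel of their sum is
therefore a line bundle that maps nontrivially to all three. Its class is
$k\Theta$ with $k\ge0$, since $c_1(\sh R)=3\Theta$, and so $k=0$. The image of
the sum then has Chern character $(2,3,3,3)=\ch(\sh R)$, and equals $\sh R$.
\end{proof}

\subsection{A surface with a vanishing cycle}

We now let the threefold vary. For $\tau$ in the Siegel space $\HH$, put
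$X_\tau=\CC^3/(\ZZ^3+\tau\ZZ^3)$. Let $\Theta$ be defined by the theta
function $\vartheta$ with a fixed odd characteristic, and fix
$\epsilon\in\frac13\ZZ^3\setminus\ZZ^3$. Both will be chosen in Lemma
\ref{lem:node}. Let $\pi\colon A_\tau\to X_\tau$ be the \'etale triple cover
that trivializes $\OO(\Theta_\epsilon-\Theta)$, and put
$\sh L=\pi^*\OO(\Theta)$. A basis of $H^0(\sh L)$ consists of the odd
functions $\vartheta(z)$ and $\vartheta(z+\epsilon)+\vartheta(z-\epsilon)$,
together with the even function
\[
f(z)=\vartheta(\epsilon+z)+\vartheta(\epsilon-z).
\]
Let $D_\tau\subset A_\tau$ be the divisor of $f$.

\begin{lemma}\label{lem:trivial}
The involution $[-1]$ acts trivially on $H^2(D_\tau,\OO)$.
\end{lemma}

\begin{proof}
This space is an extension of the dual of $H^0(\omega_A(D))/H^0(\omega_A)$ by
$H^2(\OO_A)$. The action on $H^2(\OO_A)$ is trivial. The quotient
$H^0(\omega_A(D))/H^0(\omega_A)$ is spanned by the forms
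$(g/f)\,dz_1\wedge dz_2\wedge dz_3$ with $g$ odd, and these are invariant.
\end{proof}

\begin{lemma}\label{lem:node}
For a suitable characteristic and $\epsilon$, there is a $\tau_0$ such that
$X_{\tau_0}$ has Picard number $1$ and $D_{\tau_0}$ has an ordinary double
point at $0$. The function $s(\tau)=f(0)$ has nonzero differential at
$\tau_0$.
\end{lemma}

\begin{proof}
The double point condition says that $\vartheta$ vanishes at $\epsilon$ and
has nondegenerate Hessian there. We first arrange this on a product. Let
$\Gamma$ be the genus $2$ curve $y^2=(t^3+1)(t^3+4)$. The function
$y-2(t^3+1)$ shows that $3q+w_1+w_2+w_3\sim3K_\Gamma$, where $q=(0,2)$ and the
$w_i$ lie over $t^3=-1$. So $q$ differs from the even theta characteristic
$w_1+w_2+w_3-K_\Gamma$ by a point $\epsilon_2$ of order $3$. Choose the
symplectic basis so that $\epsilon_2\in\frac13\ZZ^2$. Let $\vartheta_2$ be the
corresponding even theta function, which vanishes at $\epsilon_2$. The Gauss
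map of $\Gamma$ is unramified at $q$. So the Hessian of $\vartheta_2$ at
$\epsilon_2$ is nonzero on the line $\ker d\vartheta_2$.

Let $\vartheta_1(w)$ be the odd theta function of an elliptic curve. As the
period tends to $i\infty$, a multiple of it tends to $\sin\pi w$. So we may
assume that $\vartheta_1$ and $\vartheta_1'$ are nonzero at $1/3$. Then
$\vartheta=\vartheta_1\vartheta_2$ vanishes at $\epsilon=(1/3,\epsilon_2)$,
and its Hessian
\[
\begin{pmatrix}
0&\vartheta_1'\,d\vartheta_2\\
\vartheta_1'\,(d\vartheta_2)^t&\vartheta_1\operatorname{Hess}\vartheta_2
\end{pmatrix}
\]
is nondegenerate there. By the heat equation, $ds\ne0$ wherever the Hessian is
nonzero.

Finally, the locus of Picard number greater than $1$ is a countable union of
analytic sets of codimension at least $2$ in $\HH$. Indeed, a nonscalar
symmetric endomorphism survives only in the directions that respect its
eigenspaces, and these span at most $4$ of the $6$ dimensions. So a very
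general nearby point of the hypersurface $s=0$ will do.
\end{proof}

\begin{proposition}\label{prop:generic}
The set of $\tau$ for which $X_\tau$ carries a locally free $\epsilon$-sheaf
lies in no proper closed analytic subset of $\HH$.
\end{proposition}

\begin{proof}
Given such a subset, choose a holomorphic map $t\mapsto\tau_t$ from a small
disc $T$, passing through $\tau_0$ at $t=0$, with $s(\tau_t)=t^2$, and with
image not contained in the subset. Write $X_t$, $A_t$ and $D_t$ for the
fibres. For all but countably many $t$, the Picard number of $X_t$ is $1$. We
construct a locally free $\epsilon$-sheaf for all small $t\ne0$ with this
property.

Step 1: By the equivariant Morse lemma, the total space $\mathcal D$ of the
$D_t$ has the local equation $z_1^2+z_2^2+z_3^2=t^2$ at the origin, with
$[-1]$ acting as $z\mapsto-z$. Let $\tilde{\mathcal D}\to\mathcal D$ be a
small resolution of this point \cite{Atiyah}. Its central fibre $\tilde D_0$
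is the blowup of $D_0$ at $0$, with exceptional curve $\Lambda$. The curve
$\Lambda$ and the vanishing spheres $\{tu: u\in\RR^3,\ |u|=1\}$ form a closed
submanifold $S^2\times T$ of the smooth locus. This defines a class in
$H^2(\tilde{\mathcal D},\ZZ)$, which we orient so that it restricts to
$-[\Lambda]$ on $\tilde D_0$.

The antipodal map reverses the orientation of $S^2$. So for $t\ne0$ the
restriction of our class to $D_t$ is anti-invariant, and by Lemma
\ref{lem:trivial} its image in $H^2(D_t,\OO)$ is zero. The spaces
$H^i(D_t,\OO)$ have constant dimension. They form vector bundles on $T$, whose
spaces of sections are $H^i(\mathcal D,\OO)=H^i(\tilde{\mathcal D},\OO)$. By
the exponential sequence, our class is the Chern class of a line bundle
$\sh N$. Since $H^1(\tilde{\mathcal D},\OO)\to H^1(\tilde D_0,\OO)$ is
surjective, we may assume that $\sh N$ restricts to $\OO(-\Lambda)$ on
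$\tilde D_0$.

The derived direct image of $\sh N$ is a family of sheaves $\sh G_t$ on $A_t$.
The sheaf $\sh G_0$ is the ideal of $0$ in $D_0$. For $t\ne0$, the sheaf
$\sh G_t$ is a line bundle on $D_t$ with $c_1(\sh G_t)\cdot\sh L=0$.

Step 2: Put $\sh E_t=\Phi(\pi_*(\sh G_t\otimes\sh L))^\vee$. These complexes
are invariant under $T_\epsilon$, since direct images under $\pi$ are
invariant under twist by $\OO(\Theta_\epsilon-\Theta)$. To compute $\sh E_0$,
apply $\Phi(\pi_*(-))^\vee$ to the sequences
\[
0\to\sh I_0\otimes\sh L\to\sh L\to\OO_0\to0,\qquad
0\to\OO_{A_0}\to\sh I_0\otimes\sh L\to\sh G_0\otimes\sh L\to0.
\]
The sheaves $\OO_0$, $\sh L$ and $\OO_{A_0}$ go to $\OO_{X_0}$,
$\bigoplus_i\OO(\Theta_{i\epsilon})$ and the sum $\bigoplus_i\OO_{i\epsilon}$
of three skyscrapers. All components of the induced maps are nonzero, because
$\Phi$ is an equivalence. So $\sh I_0\otimes\sh L$ goes to a torsion free
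sheaf $\sh R$ of the form \eqref{eq:R}, and $\sh E_0$ is the kernel of a
surjection $\sh R\to\bigoplus_i\OO_{i\epsilon}$.

A line bundle of class $k\Theta$ with $k\le1$ receives nonzero maps from at
most one of the three summands in \eqref{eq:R}, hence none from $\sh R$. So
$\sh R$ is stable, and $\sh E_0$ is an $\epsilon$-sheaf. Being a stable
torsion free sheaf is an open condition, so $\sh E_t$ is an $\epsilon$-sheaf
for small $t$.

Step 3: Suppose that $t\ne0$, that $X_t$ has Picard number $1$, and that
$\sh E_t$ is not locally free. By Lemma \ref{lem:singular},
\[
\Phi^2(\pi_*(\sh G_t\otimes\sh L))=\sh Ext^2(\sh E_t,\OO)\ne0.
\]
So $H^2(D_t,\sh G_t\otimes\sh L\otimes\pi^*\sh P)\ne0$ for some $\sh P$. As
$\sh L$ restricts to $\omega_{D_t}$, the line bundle
$(\sh G_t\otimes\pi^*\sh P)^{-1}$ has a nonzero section. The surface $D_t$ is
integral, because $\chi(\sh L)=3$ forces $\sh L$ to generate the
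N\'eron--Severi group of $A_t$. Our line bundle has degree zero, so it is
trivial. Then $\chi(\sh G_t\otimes\sh L)=\chi(\omega_{D_t})=3$. But this
number is the rank of $\sh E_t$, which is $2$.
\end{proof}

\subsection{Specialization}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The quotient of $\HH$ by the principal congruence subgroup of level $3$ is an
irreducible quasi-projective variety. It carries a universal abelian threefold
with a section $\epsilon$, and every pair $(X,\epsilon)$ occurs as a fibre.
The relative moduli space of Gieseker semistable sheaves is projective over
this base \cite[Thm.~1.21]{Simpson94}. The locally free $\epsilon$-sheaves
form a locally closed subset of it. By Proposition \ref{prop:generic}, the
closure of this subset surjects onto the base.

So our threefold $X$ carries a semistable sheaf $\sh E$ in this closure. It is
stable, since $c_1=3\Theta$. Invariance under $T_\epsilon$ is a closed
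condition. Thus $\sh E$ is an $\epsilon$-sheaf, and it is the special fibre of
a flat family over a smooth curve whose general fibre is locally free.

Suppose $\sh E$ is not locally free. By Lemma \ref{lem:singular}, the singular
locus of $\sh R=\sh E^{**}$ is a translate of
$\Sigma=\Theta\cap\Theta_\epsilon\cap\Theta_{-\epsilon}$. This set is
nonempty, and it is finite because $\sh R$ is reflexive. The translation
$T_\epsilon$ acts freely on it, and so does $[-1]$, by hypothesis. So it has
at least six points, and at one of them $\sh E=\sh R$.

Near that point, $\sh E$ is the cokernel of a map $\OO\to\OO^{\oplus3}$ with
an isolated zero. By flatness, this presentation lifts to the total space of
the family, which has dimension $4$. The three lifted functions vanish
together on a curve, which is not contained in the special fibre. So the
nearby fibres are not locally free, a contradiction.
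\end{proof}

\section{Description of $M(0,\Theta^2/2)$}

It remains to treat $\delta=2$. Write $M(0,\Theta^2/2)$ for the moduli scheme
of stable bundles of type $(0,1)$. We show that all these bundles are
transforms of rank $1$ sheaves on theta divisors, and then classify the
sheaves.

\begin{theorem}\label{thm:two}
If $C$ is hyperelliptic, then $M(0,\Theta^2/2)$ is empty. Otherwise it is
isomorphic to the disjoint union of two copies of $X\times X$. Its points are
the transforms of the line bundles of classes $3\xi-\theta$ and
$2\theta-3\xi$ on translates of $\Theta$.
\end{theorem}

We need a strict form of a slope estimate of the kind proved by
Maciocia--Piyaratne \cite{MP}. The proof combines the convexity behind the
Barth--Elencwajg spectrum \cite{BE} with pullback along $[N]$, as in
\cite{BMS} and in the cohomological rank functions of Jiang--Pareschi
\cite{JP}.

\begin{lemma}\label{lem:convex}
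Let $\sh E$ be a stable rank $2$ bundle with $c_1=0$. If $\sh K=\Phi^1(\sh E)$
has rank $r>0$, then $c_1(\sh K)=b\Theta$ with $b<0$.
\end{lemma}

\begin{proof}
The bundles $\sh E_N=[N]^*\sh E$ are $\mu$-semistable. By Flenner's theorem
\cite[Thm.~7.1.1]{HL}, there is an integer $l$, independent of $N$, such that
$\sh E_N$ is semistable on the intersection $Z$ of two general members of
$|l\Theta|$. Put $u(j)=h^1(\sh E_N(-jl\Theta))$. For $j\ge1$ we have
$H^0(\sh E_N(-jl\Theta)|_Z)=0$. The Koszul complex of $Z$ then gives
\[
2u(j+1)-u(j+2)\le h^1(\sh I_Z\otimes\sh E_N(-jl\Theta))\le u(j).
\]
In other words, the function
\[
g_N(t)=N^{-6}\,h^1(\sh E_N(-tN^2\Theta))
\]
is convex on the set of positive multiples of $l/N^2$.

Fix an integer $t_0>1$ with $H^1(\sh E(-t_0\Theta)\otimes\sh P)=0$ for all
$\sh P$. Since $[N]_*\OO_X$ is the sum of the $N^6$ line bundles $\sh P$ of
order dividing $N$, we have $g_N(t_0)=0$.

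The bundle $\sh V_k=\Phi(\OO_X(k\Theta))$ satisfies
$[k]^*\sh V_k\cong\OO_X(-k\Theta)^{\oplus k^3}$ \cite[Prop.~3.11]{Mukai}. Each
twist $\sh V_k\otimes\sh P$ is the transform of a line bundle
$\sh L\equiv k\Theta$. Since $\Phi^0(\sh E)=0$, we have
\[
H^1(\sh E\otimes\Phi(\sh L))=H^1(\Phi(\sh E)\otimes\sh L)
=H^0(\sh K\otimes\sh L).
\]
For large $k$, this space has dimension $\chi(\sh K(k\Theta))$ for every such
$\sh L$. Summing over $\sh P$, we obtain for large $k$, and any $N$ divisible
by $k$,
\[
g_N(1/k)=k^{-3}\chi(\sh K(k\Theta))=r+3b/k+O(k^{-2}).
\]
Take $N=2kl$. Convexity at the points $1/(2k)<1/k<t_0$ gives
\[
r+\frac{3b}{k}\le\frac{t_0-1/k}{t_0-1/(2k)}\Bigl(r+\frac{3b}{2k}\Bigr)
+O(k^{-2}).
\]
Comparing the terms of order $1/k$, we find $3b\le-r/t_0<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\sh E$ be stable of type $(0,1)$. All twists $\sh E\otimes\sh P$ have
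$H^0=H^3=0$. So $\Phi(\sh E)$ is represented by a complex of two vector
bundles, in degrees $1$ and $2$. Its Chern character is $(0,1,0,-2)$. In
particular $\Phi^1(\sh E)$ is torsion free, of the same rank as
$\Phi^2(\sh E)$.

Suppose this rank is positive. We have
$\Phi^2(\sh E)^*\cong[-1]^*\Phi^1(\sh E^*)$. Lemma \ref{lem:convex}, applied
to $\sh E$ and $\sh E^*$, shows that $-c_1(\Phi^1(\sh E))$ and
$c_1(\Phi^2(\sh E))$ are both positive multiples of $\Theta$. This is
impossible, as their sum is $\Theta$.

Hence $\Phi^1(\sh E)=0$, and $\sh G=\Phi^2(\sh E)$ is the cokernel of an
injective map between vector bundles of the same rank. The determinant of this
map defines a translate of $\Theta$, which we may assume to be $\Theta$
itself. Then $\sh G$ is a Cohen--Macaulay, hence reflexive, sheaf of rank $1$
on the normal surface $\Theta$.

We can write $\sh G=\rho_*\sh L$ for a line bundle $\sh L$ on $S$, where
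$\sh L\cdot R\in\{0,1\}$ in the hyperelliptic case. Indeed, take the strict
transform of a Weil divisor representing $\sh G$, and add a suitable multiple
of $R$. Adding further copies of $R$ does not change the direct image, which
is therefore reflexive. Moreover $R^1\rho_*\sh L=0$.

Since $X$ has Picard number $1$, the class of $\sh L$ is a rational
combination of $\xi$ and $\theta$. The condition $\ch_2(\sh G)=0$ says that
$(\sh L-\theta/2)\theta=0$. So
\[
\sh L\equiv\theta/2+\lambda(\xi-\theta/2),\qquad
\chi(\sh L)=\tfrac14(1-\lambda^2)
\]
for some $\lambda\in\QQ$. From $\chi(\sh G)=-2$ we get $\lambda=\pm3$. In the
hyperelliptic case $\lambda=\sh L\cdot R\in\{0,1\}$, so $\sh E$ cannot exist.

Let $C$ be non-hyperelliptic. Then $\sh L$ has class $3\xi-\theta$ or
$2\theta-3\xi$. One of these occurs, by Proposition \ref{prop:nonhyp}. Then
both do, since $[-1]$ exchanges them. The group $X\times\Pic^0(X)$ acts simply
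transitively on the line bundles of either class on translates of $\Theta$. So
$M(0,\Theta^2/2)$ consists of two free orbits, each closed and of dimension
$6$. Finally, the local-to-global spectral sequence gives
\[
\dim\Ext^1(\sh E,\sh E)=\dim\Ext^1(\sh G,\sh G)
\le h^1(\OO_\Theta)+h^0(\OO_\Theta(\Theta))=6.
\]
So the moduli scheme is nonsingular, and the two orbits are its components.
\end{proof}

\end{document}
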